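\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\tw}{\operatorname{tw}}

\title{Finding a path that avoids a fixed number of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph labelled by an arbitrary group, an $s$-$t$-path avoiding one or two given weights can be found in polynomial time.
We prove the same for any fixed number of forbidden weights, with one algorithm for all groups, including infinite nonabelian ones.
The main step is a unique linkage theorem that does not depend on the group: if some $s$-$t$-path avoids a set of $\omega$ weights and all such paths are Hamiltonian, then the treewidth is bounded in terms of $\omega$.
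\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group, written multiplicatively, which may be infinite and nonabelian.
A \emph{$\Gamma$-labelled graph} is a graph $G$ with a map $\gamma$ that assigns an element of $\Gamma$ to each orientation of each edge, opposite orientations receiving inverse elements.
This is the directed model of \cite{TY}.
The \emph{weight} $\gamma(P)$ of a path $P$ is the product of its labels in the order and direction of traversal.
Our graphs come with two distinct vertices $s$ and $t$, and $\Lambda(G)$ denotes the set of weights of $s$-$t$-paths.
For $\Omega\subseteq\Gamma$, an $s$-$t$-path is \emph{$\Omega$-avoiding} if its weight is not in $\Omega$.

If $|\Omega|=1$, then finding an $\Omega$-avoiding path comes down to finding a cycle of nontrivial weight, which is easy.
If $|\Omega|$ is unrestricted, then the problem is NP-hard for $\Gamma=\mathbb Z$, because one can forbid every weight except that of a Hamiltonian path (see \cite{KKY} for the reduction).
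Kawase, Kobayashi, and Yamaguchi began the study of the range in between.

\begin{theorem}[Theorem 1 in \cite{KKY}]\label{thm:kky}
For every group $\Gamma$, given a $\Gamma$-labelled graph and a set $\Omega$ of two elements of $\Gamma$, one can find an $\Omega$-avoiding path, or decide that there is none, in polynomial time.
\end{theorem}

Here and below the group is a black box in which multiplication, inversion, and comparison take unit time.
Theorem \ref{thm:kky} contains the 2-disjoint paths problem, and its proof uses a characterization of the graphs with $|\Lambda(G)|=2$ in terms of planar pieces.
It is also shown in \cite{KKY} that the $k$-disjoint paths problem amounts to prescribing the weight of a single path in the alternating group $A_{2k-1}$.
So an extension of Theorem \ref{thm:kky} to every fixed $|\Omega|$ has to contain the theorem of Robertson and Seymour \cite{RS13} that $k$ disjoint paths can be found in polynomial time.

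The strongest related results, both of which allow several disjoint paths, concern abelian groups.
Huynh \cite{HuyT,Huy} showed that weights in a fixed finite abelian group can be prescribed.
Liu and Yoo \cite{LY} showed that boundedly many weights can be forbidden in the undirected model, where $\Gamma$ is abelian and both orientations of an edge have the same label.
To our knowledge, the problem for general groups has remained open even for three forbidden weights.
We solve it for every fixed number.

\begin{theorem}\label{thm:main}
For every positive integer $\omega$ there is a polynomial-time algorithm, independent of the group $\Gamma$, which given a $\Gamma$-labelled graph $G$ finds $\min\{\omega+1,|\Lambda(G)|\}$ $s$-$t$-paths of distinct weights.
In particular, given $\Omega\subseteq\Gamma$ with $|\Omega|\le\omega$, one can find an $\Omega$-avoiding path, or decide that there is none, in polynomial time.
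\end{theorem}

The algorithm is deterministic, and the exponent of its running time depends on $\omega$.
It handles only products of polynomially many input labels and their inverses.
It is therefore polynomial in the usual sense when $\Gamma$ is, for example, $\mathbb Z^d$, a free group, or a permutation group, with the rank or degree part of the input.

Theorem \ref{thm:main} rests on the following structural result, in which $\tw$ denotes treewidth.

\begin{theorem}\label{thm:ham}
For every positive integer $\omega$ there is a positive integer $f(\omega)$ with the following property.
Let $\Gamma$ be a group and let $\Omega\subseteq\Gamma$ with $|\Omega|\le\omega$.
If a $\Gamma$-labelled graph $G$ has an $\Omega$-avoiding path and every such path is Hamiltonian, then $\tw(G)\le f(\omega)$.
\end{theorem}

By the reduction to $A_{2k-1}$, Theorem \ref{thm:ham} contains the unique linkage theorem of Robertson and Seymour \cite{RS21}.
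Our proof uses neither that theorem nor any structure theorem for excluded minors.
Our bound is far larger than those known for unlabelled linkages \cite{KW,CGKTW}.

The proof of Theorem \ref{thm:ham} develops the dichotomy that Thomas and Yoo \cite{TY} used to pack $A$-paths of length zero modulo a prime.
In their setting, either there are long chains of nonzero cycles, along which a path can be rerouted to any weight, or there is a well-connected part with trivial labels, so that the weight of a path depends only on its portions outside that part.
We use both halves.
We replace the cycles of a chain by \emph{switches}, which reroute several portions of a path at once.
A long chain of switches either produces too many weights or reproduces the original weight on fewer vertices.
If there is no long chain, then large treewidth yields a trivially labelled \emph{ladder}, in which we reconnect a selection of the outside portions of the path.

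For the algorithm there is a second obstacle.
Even when $\Lambda(G)$ is small, subpaths of $s$-$t$-paths can have unboundedly many weights, as happens when a path spirals into an annulus and out again.
We show that, relative to an $st$-ordering, a bounded amount of information about the weights of a partial solution is enough for dynamic programming.

Section \ref{sec:alg} derives Theorem \ref{thm:main} from Theorem \ref{thm:ham}.
Section \ref{sec:prelim} collects the unlabelled tools for Theorem \ref{thm:ham}, which is proved in section \ref{sec:ham}.

\section{Finding paths of distinct weights}\label{sec:alg}

Graphs are finite and loopless, and may have parallel edges.
We write $xPy$ for the subpath of $P$ traversed from $x$ to $y$.
A graph is \emph{trim} if every vertex lies on an $s$-$t$-path.
If there is an $s$-$t$-path, then we can \emph{trim} $G$ without changing $\Lambda(G)$ by keeping only the vertices in the block of $G+st$ that contains the added edge.

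\emph{Shifting} by $\varphi:V(G)\to\Gamma$ replaces the label $g$ of an edge from $u$ to $v$ by $\varphi(u)g\varphi(v)^{-1}$.
This multiplies all weights of $s$-$t$-paths by $\varphi(s)$ on the left and by $\varphi(t)^{-1}$ on the right, and we adjust sets such as $\Omega$ accordingly without comment.
By shifting, the edges of any forest can all be given label 1.
To \emph{contract} a connected set containing at most one of $s,t$, we give label 1 to a spanning tree of it, identify its vertices, and delete loops.
An $s$-$t$-path in the resulting graph \emph{lifts}, through the tree, to an $s$-$t$-path of the same weight in $G$.

\subsection{Two consequences of Theorem \ref{thm:ham}}

\begin{lemma}\label{lem:forest}
For every $\omega$ there is $w(\omega)$ such that, if $|\Omega|\le\omega$, $G$ has an $\Omega$-avoiding path, and $T$ is a forest in $G$, then some $\Omega$-avoiding path $P$ satisfies $\tw(P\cup T)\le w(\omega)$.
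\end{lemma}
\begin{proof}
Choose an $\Omega$-avoiding path $P$ with the fewest edges outside $T$.
If $P'$ is another $s$-$t$-path in $P\cup T$, then $E(P)\triangle E(P')$ contains a cycle, so $P'$ omits an edge of $E(P)\setminus E(T)$.
Hence $P$ is the only $\Omega$-avoiding path in $P\cup T$.

Let $r=f(\omega)+1$.
By the grid theorem \cite{RS5}, it suffices to show that $P\cup T$ has no $2r\times2r$-grid minor.
Suppose it has one.
Merging branch sets in $2\times2$ blocks gives an $r\times r$-grid minor in which every branch set contains a cycle, and hence a vertex of $P$.
Partition each branch set into connected parts, each with exactly one vertex of $P$.
Contract these parts and delete all other vertices outside $P$.
The resulting graph has treewidth at least $r$, and $P$ is an $\Omega$-avoiding Hamiltonian path in it.
By Theorem \ref{thm:ham} it has an $\Omega$-avoiding path that is not Hamiltonian.
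The lift of this path differs from $P$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $B_1,\dots,B_h$ be the branch sets of a $K_h$-minor in $G-\{s,t\}$.
If $|\Omega|\le\omega$ and $G$ has an $\Omega$-avoiding path, then it has one that meets at most $f(\omega)+1$ of the sets $B_i$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$.
If every $\Omega$-avoiding path is Hamiltonian, then $h\le f(\omega)+1$ by Theorem \ref{thm:ham}.
Otherwise some $\Omega$-avoiding path misses a vertex $v$.
If $v$ lies in a branch set $B_i\neq\{v\}$, contract an edge of $G[B_i]$ at $v$.
If not, delete $v$, and discard $\{v\}$ if it is a branch set.
The path survives in both cases, so we can apply the inductive hypothesis and lift.
\end{proof}

\subsection{$st$-orderings}

An \emph{$st$-ordering} \cite{LEC} is a linear order $<$ on $V(G)$ in which every vertex other than $s$ has an earlier neighbour and every vertex other than $t$ has a later neighbour.
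If $G$ is trim, then $G-t$ is connected.
We need an ordering adapted to a given tree; see \cite{Bra} for a related construction.

\begin{lemma}\label{lem:order}
Let $G$ be trim and let $T$ be a spanning tree of $G-t$ rooted at $s$.
Let $T_v$ be the set consisting of $v$ and its descendants.
In polynomial time one can find an $st$-ordering in which every $T_v$ is an interval.
\end{lemma}
\begin{proof}
We refine the ordered partition $(T_s,\{t\})$, keeping three conditions: each part is a singleton or some $T_v$, each part not containing $s$ has a neighbour in an earlier part, and each part other than $\{t\}$ has a neighbour in a later part.

To split a part $T_v\ne\{v\}$, put $\{v\}$ in its place and insert the sets $T_u$, for the children $u$ of $v$, one at a time.
Every vertex of $G-v$ is joined to $s$ or $t$ in $G-v$.
So some unplaced $T_u$ has a neighbour in a placed part other than $\{v\}$.
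Insert $T_u$ next to $\{v\}$, on the side of that part.
Then $T_u$ has neighbours on both sides.

It remains to check the conditions for $\{v\}$.
If $v=s$, then all insertions are after $\{v\}$.
Otherwise the parent of $v$ is on one side, and $T_v$ has a neighbour $z$ on the other side.
Either $z$ is adjacent to $v$, or it has a neighbour in some $T_u$, which we insert first and on the side of $z$.
\end{proof}

To \emph{normalize} an $st$-ordering, choose a \emph{down edge} from each $v\ne s$ to an earlier vertex and an \emph{up edge} from each $v\neq t$ to a later vertex, and shift so that all down edges have label 1.
This is possible because the down edges form a tree.
Following down edges from $v$ and reversing gives an increasing $s$-$v$-path $P_v^-$ of weight 1.
Following up edges gives an increasing $v$-$t$-path $P_v^+$.
Note that $1=\gamma(P_t^-)\in\Lambda(G)$.

For the rest of this subsection, fix a normalized ordering and a finite set $\Theta\supseteq\Lambda(G)$.
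Let $D=\Theta\Theta^{-1}=\{gh^{-1}:g,h\in\Theta\}$, so that $\Theta\subseteq D=D^{-1}$.

\begin{lemma}\label{lem:arch}
Let $Q$ be a nontrivial path.
Suppose that every internal vertex of $Q$ is later than both endpoints, or that $Q$ runs from its earliest vertex to $t$.
Then $\gamma(Q)\in D$.
\end{lemma}
\begin{proof}
Let $Q$ run from $x$ to $y$.
In the second case $P_x^-Q$ is an $s$-$t$-path of weight $\gamma(Q)$.
In the first case we may assume $x<y$.
Let $z$ be the last vertex of $P_y^+$ on $Q$, so $z\neq x$.
Then $P_x^-(xQz)P_z^+$ and $P_y^-(yQz)P_z^+$ are $s$-$t$-paths.
If their weights are $g$ and $h$, then $\gamma(Q)=gh^{-1}$.
\end{proof}

Fix a positive integer $c$.
A set $X\subseteq V(G)\setminus\{s,t\}$ is \emph{$c$-simple} if it is a union of at most $c$ intervals.
A \emph{fragment} on $X$ is a set of at most $c$ disjoint directed paths in $G[X]$, called \emph{pieces}.
A piece may be a single vertex.
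Each piece comes with an \emph{entry edge} from $V(G)\setminus X$ to its first vertex and an \emph{exit edge} from its last vertex to $V(G)\setminus X$.
An $s$-$t$-path that enters $X$ at most $c$ times induces a fragment on $X$.

Let $X$ be $c$-simple.
Let $I_1<\dots<I_r$ be the maximal intervals of $X$ and of its complement, so $r\le2c+1$.
The vertices of $I_j$ have \emph{level} $j$.
For each piece and each $j$, \emph{mark} the first and the last vertex of level at most $j$ along the piece, if there are any.
The marked vertices divide each piece into fewer than $2r$ subpaths, called \emph{steps}.
We name a step by its position and the entry edge of its piece.
The \emph{signature} of a fragment records the following:
\begin{enumerate}
\item[(a)] for each piece, its entry edge, its exit edge, and the sequence of levels of its marked vertices;
\item[(b)] for each word of length at most $4c(c+1)$ in the names of steps and the elements of $D$, whether its value lies in $D$ when each name is replaced by the weight of its step, and if so, that value.
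\end{enumerate}
For fixed $c$ and $|\Theta|$ there are $O(|E(G)|^{2c})$ signatures on $X$, and the signature of a fragment can be computed in polynomial time.

\begin{lemma}\label{lem:exchange}
Let $P$ be an $s$-$t$-path inducing a fragment $F$ on a $c$-simple set $X$.
Let $F'$ be a fragment on $X$ with the same signature.
Then replacing $F$ by $F'$ gives an $s$-$t$-path $P'$ with $\gamma(P')=\gamma(P)$.
\end{lemma}
\begin{proof}
By (a), $P'$ is an $s$-$t$-path.
Call a vertex of $P$ or $P'$ an \emph{anchor} if it is marked or lies outside $X$.
By (a), the anchors of the two paths correspond, preserving levels and the order along the paths.

For $0\le j\le r$, the internal vertices of level at most $j$ divide $P$ into subpaths, called \emph{$j$-stretches}.
Their weights lie in $D$ by Lemma \ref{lem:arch}.
A stretch is \emph{exposed} if it contains a vertex outside $X$.
We use the same terms for $P'$.

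If an endpoint of an exposed $j$-stretch lies in a piece, then it is the first or last vertex of level at most $j$ in that piece, so it is an anchor.
Also, any unmarked vertex of level at most $j$ in a piece lies between two marked vertices of level at most $j$ in the same piece.
Hence the exposed $j$-stretches can be read off from the sequence of anchors and their levels, and those of $P$ correspond to those of $P'$.

We show by downward induction on $j$ that corresponding exposed $j$-stretches have equal weights.
The case $j=0$ is the lemma.
For $j=r$ the exposed stretches are the edges with an endpoint outside $X$, and these are the same in both paths.
Now let $S$ and $S'$ be corresponding exposed $(j-1)$-stretches.
If one of them is a $j$-stretch, then so is the other and we are done.
So assume that both are divided by vertices of $I_j$.

If $I_j$ is disjoint from $X$, then all $j$-stretches in $S$ and $S'$ are exposed, and induction gives $\gamma(S)=\gamma(S')$.
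Suppose $I_j\subseteq X$.
Then each exposed $j$-stretch in $S$ contains an entry or exit edge, so there are at most $2c$ of them.
The rest of $S$ consists of subpaths of pieces between anchors, and hence of at most $2rc$ steps.
Thus $\gamma(S)\in D$ is the value for $F$ of a word as in (b).
By induction, $\gamma(S')$ is the value of the same word for $F'$.
These values are equal by (b).
\end{proof}

\subsection{Graphs with few weights}

In this subsection we compute $\Lambda(G)$ when a small superset of it is known.
We start with graphs that have a spanning tree of small degree.
As in the linkage algorithm of \cite{JRST}, the dynamic program needs only that the solution crosses each cut a bounded number of times.

\begin{lemma}\label{lem:dp}
Fix $\lambda$ and $\Delta$.
Given a trim graph $G$, a set $\Theta\supseteq\Lambda(G)$ with $|\Theta|\le\lambda$, and a spanning tree $T$ of $G-t$ of maximum degree at most $\Delta$, one can compute $\Lambda(G)$ in polynomial time.
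\end{lemma}
\begin{proof}
Normalize the ordering from Lemma \ref{lem:order}.
Let $V_0=V(G)\setminus\{s,t\}$ and $c=(\Delta+2)(w(\lambda)+3)$.
We process the $c$-simple sets $X$ in order of size, storing at most one fragment on $X$ for each signature.
If $|X|\le1$, the candidates are all fragments on $X$.
Otherwise, for every partition of $X$ into two nonempty $c$-simple sets, we try to glue a stored fragment on one to a stored fragment on the other, along their entry and exit edges between the two sets.
The fragments on $X$ obtained in this way are the candidates.
A candidate is stored if its signature is new.
We output the labels of the edges from $s$ to $t$, together with the weights of the $s$-$t$-paths formed by stored one-piece fragments on $V_0$.
This takes polynomial time, and every output lies in $\Lambda(G)$.

Conversely, let $g\in\Lambda(G)$.
Lemma \ref{lem:forest} with $\Omega=\Theta\setminus\{g\}$ gives a path $P$ of weight $g$ with $\tw(P\cup T)\le w(\lambda)$.
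Take a rooted tree-decomposition of $P\cup T$ of width at most $w(\lambda)$, in which every node has at most two children and every vertex of $V_0$ is assigned to its own leaf, whose bag contains it.
For a node $u$, let $X_u$ be the set of vertices assigned to leaves at or below $u$.
An edge of $P\cup T$ leaving $X_u$ has an endpoint in the bag of $u$ or in $\{s,t\}$, so there are at most $c$ such edges.
In particular $X_u$ is a symmetric difference of at most $c$ sets $T_v$, and so it is $c$-simple.

Visit the nodes with children before parents, modifying $P$ as we go.
When we reach $u$, the current path induces stored fragments on the sets of its children.
Hence its fragment on $X_u$ is a candidate.
Replace this fragment by the stored one with the same signature.
The weight is still $g$ by Lemma \ref{lem:exchange}, and only edges with both endpoints in $X_u$ have changed.
At the root we obtain a path of weight $g$ that the algorithm reports.
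\end{proof}

When a spanning tree of small degree cannot be found, the algorithm of F\"urer and Raghavachari gives a separator with many components.

\begin{theorem}[\cite{FR}]\label{thm:fr}
Given a connected graph $K$, one can find in polynomial time a spanning tree $T$, of maximum degree $d$ say, and a nonempty set $Y$ of vertices of degree at least $d-1$ in $T$, such that no edge of $K$ joins different components of $T-Y$.
\end{theorem}

Counting the edges of $T$ shows that $K-Y$ then has at least $(d-3)|Y|+2$ components.
Paths through such components will give a large clique subdivision, by the following variant of an argument of Mader \cite{Mad}.

\begin{lemma}\label{lem:mader}
For every $M$ there is $d(M)$ such that, in a nonempty simple graph $H$ with at least $d(M)|V(H)|$ edges, one can find in polynomial time a subdivision of $K_{2M}$ in which the edges of a perfect matching are not subdivided.
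\end{lemma}
\begin{proof}
Let $J\subseteq K_{2M}$ consist of a perfect matching and $m$ further edges.
We show by induction on $m$ that $d=2^{m+1}M$ edges per vertex suffice to find such a subdivision of $J$.
For $m=0$, any maximal matching has at least $M$ edges.
For $m>0$, we may assume that $H$ is connected.
Starting from one vertex, grow a connected set $U$ by adding neighbours, as long as the simple graph $H/U$ keeps at least $d$ edges per vertex.
At the end, $N(U)$ is nonempty and $H[N(U)]$ has minimum degree at least $d$.
By induction it contains the required subdivision of $J$ less one of the $m$ edges.
Route that edge through $U$.
\end{proof}

\begin{lemma}\label{lem:double}
For every $\lambda$ there is $M=M(\lambda)$ with the following property.
Let $G$ be trim with $|\Lambda(G)|\le\lambda$.
Let $H\subseteq G-\{s,t\}$ be a subdivision of $K_{2M}$ with branch vertices $x_1,y_1,\dots,x_M,y_M$, and write $[uv]$ for its subdivided edge from $u$ to $v$.
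From the weights of the subdivided edges, one can find in constant time an index $i$ such that adding an edge from $x_i$ to $y_i$ with label $\gamma([x_iy_i])$ does not change $\Lambda(G)$.
\end{lemma}
\begin{proof}
Let $h=f(\lambda)+2$ and $M=h\lambda^{4h+2}+h+5$.
We claim that there are distinct indices $i,j_1,\dots,j_h,l_1,\dots,l_h$ such that each of the paths
\[
Q_a=[x_ix_{j_a}][x_{j_a}x_{l_a}][x_{l_a}y_{l_a}][y_{l_a}y_{j_a}][y_{j_a}y_i]\qquad(1\le a\le h)
\]
has the same weight as $[x_iy_i]$.
This condition is invariant under shifting, and such indices can be found by exhaustive search.

Since $G$ is trim, Menger's theorem gives two disjoint paths from $\{s,t\}$ to $H$.
Extend them along at most two subdivided edges to disjoint paths $R_s$ and $R_t$ ending at branch vertices $b_s$ and $b_t$.
Discard the indices of $b_s$, $b_t$, and the other ends of these subdivided edges; there are at most four.
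Shift so that all edges of $R_s$, and of $[b_su]$ for each remaining branch vertex $u$, have label 1.
For remaining branch vertices $u\ne v$, compare the $s$-$t$-paths formed by $R_s$ and $R_t$ with $[b_su][uv][vb_t]$ and with $[b_sv][vb_t]$.
This shows that $\gamma([uv])$ lies in $\Lambda(G)\Lambda(G)^{-1}$, a set of size at most $\lambda^2$.
Fix remaining indices $j_1,\dots,j_h$, and classify the other remaining indices $l$ by the $2h+1$ weights of $[x_ly_l]$, $[x_lx_{j_a}]$, and $[y_ly_{j_a}]$.
Some class has $h+1$ members $i,l_1,\dots,l_h$, which proves the claim.

Using the paths $[x_{j_a}x_{j_b}]$, extend the interiors of $Q_1,\dots,Q_h$ to the branch sets of a $K_h$-minor in $H$.
Let $e$ be the new edge, and suppose that $G+e$ has a $\Lambda(G)$-avoiding path.
By Lemma \ref{lem:clique}, it has one that misses the interior of some $Q_a$.
Replacing $e$ by $Q_a$ gives a path of the same weight in $G$, a contradiction.
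\end{proof}

\begin{prop}\label{prop:promise}
Fix $\lambda$.
Given $G$ and a set $\Theta\supseteq\Lambda(G)$ with $|\Theta|\le\lambda$, one can find an $s$-$t$-path of each weight in $\Lambda(G)$ in polynomial time.
\end{prop}
\begin{proof}
It suffices to compute $\Lambda(G)$, since a path of a given weight can then be found by deleting edges for as long as that weight is attained.
Trim $G$, fix a normalized $st$-ordering, and let $D=\Theta\Theta^{-1}$.
Let $M=M(\lambda)$ and $\Delta=2\lambda(d(M)+2)+8$.
We repeat the following procedure, which preserves $\Lambda(G)$ and the down and up edges of all surviving vertices.

Start with $X=\{t\}$ and apply Theorem \ref{thm:fr} to each component of $G-X$.
Whenever the tree has maximum degree greater than $\Delta$, add $Y$ to $X$ and continue with the new components.
At the end, every component has a spanning tree of maximum degree at most $\Delta$.
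If $X=\{t\}$, we finish by Lemma \ref{lem:dp}.
Otherwise $G-X$ has at least $(\Delta-2)(|X|-1)\ge(\Delta/2-1)|X|$ components.

Call a component \emph{free} if it contains neither $s$ nor an endpoint of the down or up edge of a vertex in $X$.
There are at least $(\Delta/2-4)|X|=\lambda(d(M)+2)|X|$ free components.
For $x\in X$, the paths $P_x^-$ and $P_x^+$ avoid them all.

A \emph{link} of a free component $K$ is a triple $(x,y,g)$, where $x<y$ are in $X$ and $g$ is the weight of an $x$-$y$-path $Q$ whose interior is nonempty and lies in $K$.
Both $P_x^-QP_y^+$ and $P_y^-P_y^+$ are $s$-$t$-paths, so
\begin{equation}\label{eq:link}
g\in\Theta\,\gamma(P_y^+)^{-1}\subseteq D.
\end{equation}
Hence we can compute the links of $K$ for each pair $x<y$ of its neighbours.
Take the graph on $V(K)\cup\{x,y\}$ without the edges $xy$, trim it with respect to $x$ and $y$, and apply Lemma \ref{lem:dp} with $\Delta+1$ and the set $\Theta\,\gamma(P_y^+)^{-1}$.
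The required tree exists because trimming removes only parts attached at a single vertex.
So the spanning tree of $K$ stays connected, and we add one edge at $x$.

A link $(x,y,g)$ is \emph{new} if $G$ has no edge from $x$ to $y$ with label $g$.
Find a maximum matching between the free components and their new links.

\emph{Case 1: Some free component is unmatched.}
We use a crown reduction \cite{CFJ}.
Let $\mathcal C$ be the set of components reachable by alternating paths from an unmatched one, including that component.
Every new link of a member of $\mathcal C$ is matched to a member of $\mathcal C$.
Delete the members of $\mathcal C$ and add their new links as edges.
In an $s$-$t$-path of the old graph, each passage through a deleted component can be replaced by an edge.
In an $s$-$t$-path of the new graph, the added edges can be replaced by paths through the distinct components matched to them.
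So $\Lambda(G)$ is unchanged.

\emph{Case 2: Every free component is matched.}
By \eqref{eq:link}, each pair $x,y$ occurs in at most $\lambda$ links.
So the matched links give a simple graph on $X\setminus\{s,t\}$ with at least $d(M)|X|$ edges, represented by paths through distinct free components.
Lemma \ref{lem:mader} yields a subdivision of $K_{2M}$ in $G-\{s,t\}$ in which each $[x_iy_i]$ represents a single new link.
The weights of its subdivided edges are known from the links.
By Lemma \ref{lem:double}, we can add a new link as an edge without changing $\Lambda(G)$.

Case 1 occurs at most $|V(G)|$ times, and by \eqref{eq:link}, Case 2 occurs at most $|V(G)|^2|D|$ times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to supply the set $\Theta$.
We do so by undoing contractions along an $st$-ordering.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $G$ is trim and has a normalized ordering $v_1<\dots<v_n$.
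For $i<n$, obtain $G_i$ by contracting $v_1,\dots,v_i$ into $s$ along their down edges.
We solve the problem for $G_{n-1},\dots,G_1=G$ in turn.
If we ever find $\omega+1$ paths of distinct weights, we lift them to $G$ and stop.
The graph $G_{n-1}$ has only two vertices.

Suppose we know $\Lambda=\Lambda(G_{i+1})$, with $|\Lambda|\le\omega$.
Let $v=v_{i+1}$, and let $E$ be the set of labels of the edges from $s$ to $v$ in $G_i$.
If $|E|>\omega$, then these edges followed by $P_v^+$ give enough paths.
Otherwise we claim that
\[
\Lambda(G_i)\subseteq\Theta:=(E\cup\Lambda\Lambda^{-1})\Lambda .
\]
Let $P$ be an $s$-$t$-path in $G_i$.
If $P$ avoids $v$, then $\gamma(P)\in\Lambda\subseteq\Theta$.
Otherwise $\gamma(vPt)\in\Lambda$, and we consider $Q=sPv$.
If $Q$ is an edge, then $\gamma(Q)\in E$.
If $Q$ has an internal vertex $u$, let $z$ be the last vertex of $P_u^+$ on $Q$.
Since $u>v$, the vertex $z$ is internal to $Q$.
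So $(sQz)P_z^+$ and $(vQz)P_z^+$ are both $s$-$t$-paths in $G_{i+1}$, and $\gamma(Q)\in\Lambda\Lambda^{-1}$.
This proves the claim.
As $|\Theta|\le2\omega^3$, Proposition \ref{prop:promise} solves the problem for $G_i$.
\end{proof}

To keep products short, we represent each element of $\Lambda$ by a path of that weight, and the label of each added edge by an element of $D$.
Shifts are nested to bounded depth, so all products of input labels have polynomial length.

The last argument, like Lemma \ref{lem:arch}, uses the fact that there is only one path.
We leave the following questions open.

\begin{problem}
For fixed $k$ and $\omega$ and an arbitrary group, can one find in polynomial time $k$ disjoint paths between given pairs of vertices, each avoiding $\omega$ given weights?
For one path, can the exponent be made independent of $\omega$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

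We turn to Theorem \ref{thm:ham}.
Besides the theorems of Ramsey, K\H{o}nig, and Erd\H{o}s and Szekeres, we use two known results.
A vertex set $Z$ is \emph{well-linked} if any $A,B\subseteq Z$ with $|A|=|B|$ are joined by $|A|$ disjoint paths.

\begin{theorem}[Reed \cite{Reed}; see also \cite{HW}]\label{thm:wl}
Every graph $G$ has a well-linked set of at least $\tw(G)$ vertices.
\end{theorem}

The second is Higman's lemma, in the finite form obtained from it by the infinity lemma.

\begin{theorem}[Higman \cite{Hig}]\label{thm:higman}
For every $k$ there is $n$ with the following property.
For $3\le m\le n$, let $\sigma_m$ be a $k$-tuple of words of length at most $m$, all over one alphabet of size at most $k$.
Then there are $a<b$ such that each word of $\sigma_a$ is a subsequence of the corresponding word of $\sigma_b$.
\end{theorem}

\subsection{Tracks, switches, and pebbles}

Fix a graph $G$ with a Hamiltonian $s$-$t$-path $P$.
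A \emph{system} of \emph{width} $q$ and \emph{length} $N$ consists of $q$ disjoint subpaths of $P-\{s,t\}$, called \emph{tracks}.
Each track has a designated \emph{left end} and \emph{right end}, and is partitioned from left to right into $N$ nonempty subpaths, called \emph{segments}.
The path $P$ may traverse a track in either direction.
The $a$-th \emph{cell} is the subgraph of $G$ induced by the $a$-th segments.

We obtain new systems by discarding tracks and by merging consecutive cells.
In particular, given any $M$ cells, we can merge so that there are exactly $M$ cells, each containing one of those given.
If all cells are connected, they remain so under merging.

\begin{lemma}\label{lem:align}
For all $d$ and $N$ there is $N'$ with the following property.
Given $N'$ disjoint nonempty subgraphs of $P-\{s,t\}$, each with at most $d$ components, there is a system of width at most $d$ and length $N$ such that, for each cell, the union of its segments contains one of these subgraphs.
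\end{lemma}
\begin{proof}
We may assume $N\ge3$.
By Ramsey's theorem, we can choose $N$ of the subgraphs, with components $I_a^1,\dots,I_a^{d'}$ for $1\le a\le N$, such that the order of $I_a^i$ and $I_b^j$ along $P$ depends only on $i$, $j$, and the sign of $a-b$.
For each $i$ the sequence $I_1^i,\dots,I_N^i$ is monotone.
Let $H_i$ be the least subpath of $P$ containing it.

Let $i\neq j$.
If $I_a^i$ precedes $I_b^j$ for all $a\ne b$, then it does so for $a=b$ too, since $I_2^i$ lies between $I_1^i$ and $I_3^i$.
In that case $H_i$ and $H_j$ are disjoint.
So if they intersect, then for one of the two directions of $P$, both $I_a^i$ and $I_a^j$ precede both $I_b^i$ and $I_b^j$ whenever $a<b$.
Conversely, this condition makes $H_i$ and $H_j$ intersect.
The condition defines an equivalence relation on the superscripts, where transitivity follows by comparing $I_1^i,I_2^j,I_3^l$.
For each class, take the union of its paths $H_i$ as a track, and divide it so that the $a$-th segment contains the components $I_a^i$ of the class.
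\end{proof}

A \emph{switch} in a cell consists of pairs $(x_1,y_1),\dots,(x_p,y_p)$ on $p\ge1$ distinct segments of the cell, with $x_i$ to the left of $y_i$, together with edges $x_iy_{i+1}$ (indices modulo $p$).
We require that for some $i$, the vertices $x_i$ and $y_i$ are not consecutive on their segment.
A switch gives $p$ disjoint paths across the cell, which permute its $p$ tracks cyclically and miss a vertex of these tracks.
A sequence of switches with $p=1$ on one track forms a cycle-chain in the sense of \cite{TY}.

A \emph{cut} of a cell is a set $S$ with one vertex on each segment, such that no edge of the cell joins a vertex to the left of $S$ to a vertex to the right of $S$.
A connected subgraph of the cell that avoids $S$ lies on one side of $S$.
The next lemma is a form of the familiar fact that a unique spanning linkage between two sets can be swept by small separators (see \cite{RST}).

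\begin{lemma}\label{lem:cut}
In a cell with no switch, every vertex $v$ lies in a cut.
\end{lemma}
\begin{proof}
Let $L$ be the least set with two properties.
It contains the vertices to the left of $v$ on its segment, and whenever a vertex $y$ of the cell has a neighbour in $L$, it contains the vertices to the left of $y$ on the segment of $y$.
No segment has its last vertex in $L$.
If $v\notin L$, then the leftmost vertices outside $L$ on the segments form a cut through $v$.

If $v\in L$, then tracing how $v$ entered $L$ gives pairs $(x_i,y_i)$ and edges $x_iy_{i+1}$ with $v$ strictly between $x_1$ and $y_1$.
These satisfy the definition of a switch, except that segments may repeat.
Among all cyclic sequences of pairs that satisfy the definition up to repeated segments, take a shortest one.
It is not a switch, so two pairs $(x_i,y_i)$ and $(x_j,y_j)$ lie on the same segment, say with $x_i$ equal to or to the left of $x_j$.
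Then $(x_i,y_j),(x_{i+1},y_{i+1}),\dots,(x_{j-1},y_{j-1})$ is a shorter cyclic sequence.
So $x_i$ and $y_j$ are consecutive, and hence $x_i=x_j$.
But now the original pairs split into two shorter cyclic sequences, one of which contains a nonconsecutive pair, a contradiction.
\end{proof}

Let $B$ be a graph on the set of tracks.
Suppose that for each edge of $B$, every cell has an edge between the two corresponding segments.
Place distinguishable pebbles on distinct vertices of $B$, and let a \emph{move} take one pebble to a vacant neighbour (see \cite{KMS}).
Performing one move per cell turns a sequence of moves into disjoint paths from left to right.
Two pebbles on adjacent vertices can also be \emph{joined}: we connect their paths by an edge and remove both pebbles.

On a path, pebbles can reach any placement with the same order.
On a cycle, two pebbles can reach any placement.
Let $Y_r$ be the tree obtained from a path on $2r+1$ vertices by attaching a leaf to its middle vertex.

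\begin{lemma}\label{lem:pebble}
On $K_{1,r+1}$ and on $Y_r$, any placement of at most $r$ pebbles can be moved to any other.
\end{lemma}
\begin{proof}
Moves are reversible.
On the star, we may put all pebbles on leaves.
A leaf is then vacant and any pebble can jump to it, which generates all placements on the leaves.
On $Y_r$, we may put all pebbles on the long path.
Any chosen pebble can be brought to the middle and parked on the extra leaf.
After sliding the others, we can reinsert it at any position in the order.
\end{proof}

\section{Hamiltonian paths of a new weight}\label{sec:ham}

We now prove Theorem \ref{thm:ham}.
Let $G$ and $\Omega$ satisfy its hypotheses, and let $P$ be an $\Omega$-avoiding path.
Shift so that all edges of $P$ have label 1, and delete the other edges parallel to them.
Call an $s$-$t$-path \emph{short} if it is not Hamiltonian.
Then
\begin{equation}\label{eq:short}
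1\notin\Omega,\qquad\text{and every short path has its weight in }\Omega.
\end{equation}
An edge outside $P$ is a shortcut of $P$, so all labels lie in $\Omega\cup\Omega^{-1}\cup\{1\}$.
All constants in this section may depend on $\omega$, but not on $\Gamma$ or $G$.

In subsection \ref{sec:chains} we bound the number of cells that contain a switch, and deduce that large treewidth forces a wide and long system with connected cells.
Such a system contains a ladder whose shape is a star or a long path.
In subsection \ref{sec:ladders} we rule out the star, and show that for a path the rest of $P$ attaches in boundedly many parallel bundles.
In subsection \ref{sec:proof}, Higman's lemma lets us thin out these bundles without changing the weight.

\subsection{Chains of switches}\label{sec:chains}

\begin{lemma}\label{lem:chain}
For every $q$ there is $R(q)$ such that, in a system of width at most $q$, fewer than $R(q)$ cells contain a switch.
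\end{lemma}
\begin{proof}
Suppose that very many cells contain a switch.
By the pigeonhole principle, discarding tracks, and merging cells, we obtain a long system of some width $p\le q$ in which every cell has a switch on all $p$ tracks, with the same cyclic order and the same labels.
Let $C$ be the corresponding cycle on the tracks, which is a vertex if $p=1$ and an edge if $p=2$.
Number the tracks $T_1,\dots,T_p$ in the order in which $P$ visits them.
By symmetry, $P$ traverses $T_1$ from left to right.

Let $m=\omega!$.
Reserve $p(m+1)$ consecutive \emph{middle} cells, with many cells on either side.
For $1\le n\le m+1$, using the switches in $np$ middle cells gives $p$ disjoint paths, each of which returns to the track on which it started.
The one on $T_i$, read in the direction of $P$, has weight $g_i^n$.
Here $g_i$ or its inverse is the product of the $p$ labels of a switch, taken in cyclic order starting at $T_i$.
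In particular, the elements $g_i$ are conjugate up to inversion.

Let $Q$ be an $s$-$t$-path whose intersection with the middle cells consists of the entire middle portions of some tracks.
Replacing these portions by the paths above gives a short path $Q_n$.
Taking $Q=P$ and using \eqref{eq:short}, we get
\begin{equation}\label{eq:prod}
g_1^mg_2^m\cdots g_p^m\ne1 .
\end{equation}

\begin{claim}\label{clm:one}
No such path $Q$ uses the middle portion of exactly one track.
\end{claim}
\begin{proof}
If $Q$ uses only that of $T_i$, then $\gamma(Q_n)=ag_i^{\pm n}b$, where $a$, $b$, and the sign do not depend on $n$.
By \eqref{eq:short}, two of these weights with $n\le\omega+1$ coincide.
So $g_i$ has order at most $\omega$.
Then $g_j^m=1$ for all $j$, contrary to \eqref{eq:prod}.
\end{proof}

\begin{claim}
$P$ traverses $T_1,\dots,T_p$ in alternating directions, and $p$ is even.
\end{claim}
\begin{proof}
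Suppose $P$ traverses $T_p$ from left to right.
Follow $P$ to $T_1$, pass to $T_p$ within the first cell, and follow $P$ to $t$.
This contradicts Claim \ref{clm:one}, so $P$ traverses $T_p$ from right to left.

Now suppose that $T_j$ and $T_{j+1}$ are traversed in the same direction.
The subpath $A$ of $P$ between them joins the left end of a track $T_a$ to the right end of a track $T_b$, and $a\notin\{1,p\}$.
Follow $P$ to $T_1$.
Since $C-T_p$ is connected, we can continue within the first cell to the left end of $T_a$, avoiding $T_p$.
Then follow $A$, pass to $T_p$ within the last cell, and follow $P$ to $t$.
This again contradicts Claim \ref{clm:one}.
\end{proof}

Let $j$ be odd.
Two pebbles on $C$ can be moved from $(T_1,T_p)$ to $(T_j,T_{j+1})$; no move is needed if $p=2$.
Perform these moves to the left of the middle cells.
This gives an $s$-$t$-path $Q$ that crosses the middle on $T_j$, follows $P$ to $T_{j+1}$, and crosses back.
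Then $\gamma(Q_n)=ag_j^ng_{j+1}^nb$ for fixed $a$ and $b$.
Two of these weights with $n\le\omega+1$ coincide, so $g_j^e=g_{j+1}^{-e}$ for some $1\le e\le\omega$.
Hence $g_j^mg_{j+1}^m=1$ for every odd $j$, contrary to \eqref{eq:prod}.
\end{proof}

\begin{lemma}\label{lem:wide}
For all $q$ and $N$, if $\tw(G)$ is sufficiently large, then there is a system of width $q$ and length $N$ in which every cell is connected.
\end{lemma}
\begin{proof}
Let $Z$ be the set given by Theorem \ref{thm:wl}.
We use induction on $q$, and require in addition that every cell meets $Z$.
For $q=1$, divide $P-\{s,t\}$ suitably.
To obtain width $q+1$ and length $N$, put
\[
\mu=(q+1)N^2,\qquad \kappa=2q+\mu+2,\qquad \ell=4q+\kappa+1,\qquad N'=(\mu+1)(\ell+1).
\]
Take a system of width $q$ and length $R(q)N'$ as in the inductive hypothesis.
By Lemma \ref{lem:chain}, some $N'$ consecutive cells merge into a cell $U$ with no switch.
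Form the bipartite graph between these $N'$ cells and the vertices outside $V(U)\cup\{s,t\}$, joining each cell to the vertices that have a neighbour in it.

Suppose this graph has a matching of size $\mu$.
Then $N^2$ of the matched vertices lie on one of the at most $q+1$ components of $P-V(U)-\{s,t\}$.
By the Erd\H{o}s--Szekeres theorem, $N$ of them occur in the order of their cells, for one direction of that component.
Restrict the old tracks to $U$ and add this component as a new track.
Merge cells and divide the new track so that each of the $N$ resulting cells contains one matched pair.
This is the required system.

Otherwise, by K\H{o}nig's theorem, there is a set $Y\supseteq\{s,t\}$ of at most $\mu+2$ vertices such that fewer than $\mu$ of the $N'$ cells have a neighbour outside $V(U)\cup Y$.
So there are $\ell$ consecutive cells with no such neighbour.
Renumber the cells so that these are $1,\dots,\ell$.

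If a cut $S$ of $U$ meets two cells, then each cell between them has a segment on either side of $S$, and so meets $S$ by connectivity.
Hence $S$ lies within $q$ consecutive cells.
By Lemma \ref{lem:cut}, $U$ has cuts $S_1$ and $S_2$ meeting cells $q+1$ and $\ell-q$ respectively.
Let $W$ be the set of vertices of $U$ to the right of $S_1$ and to the left of $S_2$.
Then $W$ lies within cells $1,\dots,\ell$ and contains cells $2q+1,\dots,\ell-2q$.
Its neighbours outside $W$ lie in $S_1\cup S_2\cup Y$, which has at most $\kappa$ vertices.
But $Z$ has more than $\kappa$ vertices in $W$ and more than $\kappa$ outside $W$, so it is not well-linked, a contradiction.
\end{proof}

\subsection{Ladders}\label{sec:ladders}

Let $B$ be a tree.
A \emph{$B$-ladder} is a system of length at least two, with tracks indexed by $V(B)$, together with a choice of \emph{rungs}.
For each edge of $B$, every cell has one rung, which is an edge of $G$ between the two corresponding segments.
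We require that the label of a rung depends only on the oriented edge of $B$.
Since there are at most $2\omega+1$ labels, this requirement can be met in any sufficiently long system with the necessary edges, by the pigeonhole principle and merging.

Let the ladder have width $q$.
Deleting the edges and internal vertices of the tracks from $P$ leaves $q+1$ paths $A_0,\dots,A_q$, in order along $P$, called \emph{arcs}.
The arcs other than $A_0$ and $A_q$ are \emph{inner}.
Each end of a track is an endpoint of one arc, and the other endpoint of that arc is its \emph{partner}.

Since $B$ is a tree, we can give all rungs label 1 by a shift that is constant on each track, and is 1 outside the tracks and on the first track visited by $P$.
The edges of the tracks keep label 1, and the weights of $s$-$t$-paths are unchanged.
The \emph{value} $z_i$ of $A_i$ is its weight after this shift.
Thus $z_0=1$ and $z_0z_1\cdots z_q=1$.

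To \emph{route} a set of disjoint pairs of ends is to join them by disjoint paths that use only tracks and rungs and contain no other end.
We route by moving and joining pebbles, making no move or join in the first or last cell.
If an $s$-$t$-path consists of arcs and routed paths, then its weight is the product of the values of its arcs, inverted for arcs traversed backwards.
If it omits an inner arc, then it misses the endpoints of that arc and is short.
In this way a ladder plays the role of the $\Gamma$-bipartite 3-block in \cite{TY}.

From now on, let $r=2\omega+2$.

\begin{lemma}\label{lem:sort}
If $B$ is $K_{1,r+1}$ or $Y_r$, then $B$-ladders have bounded length.
\end{lemma}
\begin{proof}
In a long enough $B$-ladder, any set of at most $\omega+1$ disjoint pairs of ends can be routed.
Indeed, put pebbles on the left ends involved.
Using Lemma \ref{lem:pebble}, bring together and join each two that form a pair.
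Do the same from the right, and then move the remaining left pebbles to the positions of their mates.

So for every subsequence of at most $\omega$ inner arcs, there is a path that traverses $A_0$, then these arcs in order, then $A_q$.
It is short because $q-1>\omega$.
Take a shortest subsequence of $z_1,\dots,z_{q-1}$ with product $z_1\cdots z_{q-1}$.
If it has at most $\omega$ terms, we obtain a short path of weight 1.
Otherwise its prefixes with $0,1,\dots,\omega$ terms have distinct products, by minimality, and we obtain short paths of $\omega+1$ distinct weights.
Both outcomes contradict \eqref{eq:short}.
\end{proof}

A \emph{path-ladder} is a $B$-ladder in which $B$ is a path.
We call its tracks \emph{rows}, and denote them by $R_1,R_2,\dots$ in the order of $B$.
Two ends are \emph{consecutive} if they are on the same side of consecutive rows.
A \emph{break} is a pair of consecutive ends whose partners are not consecutive ends.

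\begin{lemma}\label{lem:breaks}
There is a constant $\beta$ such that every path-ladder of length at least $8r+9$, whatever its width, has at most $\beta$ breaks.
\end{lemma}
\begin{proof}
Let $d=4r+4$.
We may assume that the length is $2d+1$.
Suppose there are very many breaks.
Consider a break on rows $R_i,R_{i+1}$.
Apart from boundedly many breaks, the two partners are ends of rows $R_j,R_{j'}$ respectively, and all rows with indices in
\[
W=\{j-r,\dots,j+r\}\quad\text{and}\quad W'=\{j'-r,\dots,j'+r\}
\]
exist.
Associate with the break the union of its two arcs and the rows with indices in $\{i,i+1\}\cup W\cup W'$.
This is a subgraph of $P-\{s,t\}$ with at most $d$ components.
Two such subgraphs intersect only if they share a row, and each row lies in boundedly many of them.
So very many of them are pairwise disjoint.

Lemma \ref{lem:align} gives a long system of width at most $d$, each of whose cells contains one of these subgraphs.
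In the rest of the proof, tracks, cells, left, and right refer to this new system.
By Lemma \ref{lem:chain}, all but boundedly many cells have no switch.
We show that for each such cell $K$, the graph of adjacencies between its segments contains $Y_r$.
The pigeonhole principle then gives a long $Y_r$-ladder, contrary to Lemma \ref{lem:sort}.

Fix $K$ and its break, with notation as above.
Let $I$ be an interval of indices contained in $\{i,i+1\}\cup W\cup W'$.
The original segments of the rows of $I$, joined by their rungs, form $2d+1$ disjoint connected subgraphs of $K$, which we call the \emph{columns} of $I$.

\begin{claim}\label{clm:rows}
Some cut of $K$ meets every row of $I$.
These rows lie on distinct tracks, and their original directions either all agree with those of the tracks or all disagree.
\end{claim}
\begin{proof}
By Lemma \ref{lem:cut}, take a cut $S$ through a vertex of the middle column.
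As $|S|\le d$, one of the first $d$ columns and one of the last $d$ columns avoid $S$.
The row through the chosen vertex shows that they lie on opposite sides of $S$.
Every row of $I$ runs from the one to the other, so all these rows cross $S$ in the same direction.
Since $S$ has one vertex on each track, their tracks are distinct.
\end{proof}

Let $T$ and $T'$ be the tracks containing $R_i$ and $R_{i+1}$.
By Claim \ref{clm:rows} they are distinct, and we may assume that both arcs leave these rows to the right.
Then $R_j$ is the next row to the right of $R_i$ on $T$, and $R_{j'}$ is the next row to the right of $R_{i+1}$ on $T'$.
A rung between $R_i$ and $R_{i+1}$ makes $T$ and $T'$ adjacent.

First suppose $|j-j'|\le r$.
By Claim \ref{clm:rows} for $W\cup W'$, the two partners are on the same side of the original ladder.
Since we have a break, $|j-j'|\ge2$, and by symmetry we may assume $j<j'$.
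The tracks of the rows $j-r,\dots,j,j',\dots,j'+r-1$ form a path with middle vertex $T$, and the track of $R_{j+1}$ is a further neighbour of $T$.
This is $Y_r$.

Now suppose $|j-j'|>r$.
If no row of $W$ lies on $T'$, then $T'$ and the tracks of the rows of $W$ form $Y_r$.
So we may assume that $R_h$ lies on $T'$ for some $h\in W$, and symmetrically that $R_{h'}$ lies on $T$ for some $h'\in W'$.
We have $h\ne j'$.
Also $h\ne i+1$, since otherwise $W\cup\{i\}$ would be an interval with two rows on $T$.

Take a cut that meets $R_i$ and $R_{i+1}$.
Some column of $W$ avoids it, and this column lies to its right because it meets $R_j$.
Hence $R_h$ is to the right of $R_{i+1}$, and therefore to the right of $R_{j'}$.
Symmetrically, $R_{h'}$ is to the right of $R_j$.
A cut meeting all rows of $W$ thus has $R_{j'}$ on its left and $R_{h'}$ on its right.
It must then meet all $2d+1$ columns of $W'$, which is impossible.
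\end{proof}

\subsection{Proof of Theorem \ref{thm:ham}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
Choose $k$ large in terms of $\omega$ and $\beta$, let $n$ be given by Theorem \ref{thm:higman}, and choose $N$ large in terms of $n$.
Suppose that $\tw(G)$ is sufficiently large.
Every large tree contains $K_{1,r+1}$ or a path on $n$ vertices.
So Lemma \ref{lem:wide} and the pigeonhole principle give a ladder of length $N$ on one of these two trees.
By Lemma \ref{lem:sort}, it is a path-ladder of width $n$.
For $3\le m\le n$, let $L_m$ be the path-ladder formed by its first $m$ rows, with its own arcs, partners, and values.

Order the ends of $L_m$ cyclically, taking the left ends by increasing row index and then the right ends by decreasing row index.
Any noncrossing set of disjoint pairs of ends can be routed.
To see this, join the pairs with both ends on one side, innermost first.
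The remaining pebbles have the same order on both sides and can be moved into place.

\begin{claim}\label{clm:values}
In $L_m$, the last arc has value $z_m\in\Omega$, and every inner arc has its value in $\Omega\Omega^{-1}$.
\end{claim}
\begin{proof}
Routing $A_0$ directly to $A_m$ gives a short path of weight $z_m$.
For an inner arc $A_i$, consider its two endpoints and the ends of the ladder on $A_0$ and $A_m$.
Two of the three pairings of these four ends are noncrossing, so one of them joins $A_i$ to both $A_0$ and $A_m$.
Since $m\ge3$, this gives a short path of weight $z_i^{\pm1}z_m$.
Both assertions now follow from \eqref{eq:short}.
\end{proof}

By Lemma \ref{lem:breaks}, the breaks divide the ends of $L_m$ into at most $\beta+2$ runs of consecutive ends.
The two ends whose partners are $s$ and $t$ form runs by themselves.
The partner map takes each other run onto a run, preserving or reversing its order.
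If a run is mapped to itself, then it is reversed and has even length, and we split it into halves.
We obtain at most $2\beta+4$ \emph{blocks}, all but two of which are paired by the partner map.

The \emph{shape} of $L_m$ records the number of blocks on each side, which blocks are joined to $s$ and $t$, the pairing of the others, whether each pairing preserves or reverses order, and the value $z_m$.
For each pair of blocks we also form a word.
List the arcs between them in the order of their ends in the block that comes first in our enumeration of the ends.
For each arc, write its value if $P$ traverses it away from that block, and the inverse of its value otherwise.

By Claim \ref{clm:values}, the shapes and the letters come from a set whose size is bounded in terms of $\omega$ and $\beta$, and which does not depend on $m$.
The words have length at most $m$.
Regard the shape as a one-letter word and pad the tuple with empty words.
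Theorem \ref{thm:higman} gives $a<b$ such that $L_a$ and $L_b$ have the same shape and each word of $L_a$ is a subsequence of the corresponding word of $L_b$.

These subsequences define an injection $\psi$ from the ends of $L_a$ to the ends of $L_b$.
It preserves sides and the order on each side.
Extended to fix $s$ and $t$, it maps the endpoints of each arc of $L_a$ to the endpoints of an arc of $L_b$, with the same value in the corresponding direction.
For each $i\le a$, pair the images under $\psi$ of the left and right ends of the $i$-th row of $L_a$.
These pairs are noncrossing, so they can be routed in $L_b$.

The routed paths and the $a+1$ selected arcs of $L_b$ fit together exactly as the rows and arcs of $L_a$ do in $P$.
They therefore form an $s$-$t$-path whose weight is the product of the values of the arcs of $L_a$, which is 1.
Since $a<b$, this path omits an inner arc of $L_b$ and is short.
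This contradicts \eqref{eq:short}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bra} U. Brandes, Eager $st$-ordering, \emph{Proc. ESA 2002}, 247--256.

\bibitem{CGKTW} D. Cavallaro, M. Gorsky, S. Kreutzer, D. M. Thilikos, and S. Wiederrecht, Optimal bounds for the $k$-disjoint paths problem, arXiv:2605.14902, 2026.

\bibitem{CFJ} B. Chor, M. Fellows, and D. Juedes, Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps, \emph{Proc. WG 2004}, 257--269.

\bibitem{FR} M. F\"urer and B. Raghavachari, Approximating the minimum-degree Steiner tree to within one of optimal, \emph{J. Algorithms} 17 (1994), 409--423.

\bibitem{HW} D. J. Harvey and D. R. Wood, Parameters tied to treewidth, \emph{J. Graph Theory} 84 (2017), 364--385.

\bibitem{Hig} G. Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{HuyT} T. Huynh, \emph{The linkage problem for group-labelled graphs}, PhD thesis, University of Waterloo, 2009.

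\bibitem{Huy} T. Huynh, The $k$-disjoint paths problem for group-labelled graphs, arXiv:2611.34307, 2026.

\bibitem{JRST} T. Johnson, N. Robertson, P. D. Seymour, and R. Thomas, Directed tree-width, \emph{J. Combin. Theory Ser. B} 82 (2001), 138--154.

\bibitem{KW} K. Kawarabayashi and P. Wollan, A shorter proof of the graph minor algorithm: the unique linkage theorem, \emph{Proc. STOC 2010}, 687--694.

\bibitem{KKY} Y. Kawase, Y. Kobayashi, and Y. Yamaguchi, Finding a path with two labels forbidden in group-labeled graphs, \emph{J. Combin. Theory Ser. B} 143 (2020), 65--122; arXiv:1807.00109.

\bibitem{KMS} D. Kornhauser, G. Miller, and P. Spirakis, Coordinating pebble motion on graphs, the diameter of permutation groups, and applications, \emph{Proc. FOCS 1984}, 241--250.

\bibitem{LEC} A. Lempel, S. Even, and I. Cederbaum, An algorithm for planarity testing of graphs, in \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967, 215--232.

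\bibitem{LY} C.-H. Liu and Y. Yoo, Disjoint paths problem with group-expressable constraints, \emph{Proc. STOC 2025}.

\bibitem{Mad} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{Reed} B. Reed, Tree width and tangles: a new connectivity measure and some applications, in \emph{Surveys in Combinatorics 1997}, Cambridge University Press, 87--162.

\bibitem{RS5} N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{RS13} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.

\bibitem{RS21} N. Robertson and P. D. Seymour, Graph minors. XXI. Graphs with unique linkages, \emph{J. Combin. Theory Ser. B} 99 (2009), 583--616.

\bibitem{RST} N. Robertson, P. D. Seymour, and R. Thomas, Quickly excluding a planar graph, \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

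\bibitem{TY} R. Thomas and Y. Yoo, Packing $A$-paths of length zero modulo a prime, \emph{J. Combin. Theory Ser. B} 160 (2023), 114--143; arXiv:2009.12230.

\end{thebibliography}

\end{document}
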